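\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\newcommand{\E}{\mathbb{E}}
\title{Randomized Scheduling of Equal-Length Jobs\\ Beyond $5/3$ and $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a $14/9$-competitive randomized algorithm for online nonpreemptive
scheduling of equal-length jobs on one machine, where the goal is to complete
as many jobs as possible by their deadlines. This improves the $5/3$ guarantee
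of Chrobak, Jawor, Sgall, and Tich\'y. We also prove that no randomized
algorithm has a ratio below $23/17$, improving the $4/3$ lower bound of
Goldman, Parwatikar, and Suri. The optimal ratio therefore lies between
$1.352$ and $1.556$, and neither classical bound is tight.

The algorithm accepts or rejects each job at its release and draws a random
waiting rule whenever it can afford to wait. Its analysis uses a potential that
depends jointly on the algorithm's queue and on the remaining part of an
optimal schedule. The lower bound is a distribution on six inputs with at most
four jobs each. A further family of inputs shows that the ratio of our
algorithm is exactly $14/9$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A nonpreemptive scheduler that has a job with time to spare faces two risks.
If it starts the job, it may miss an urgent job that arrives a moment later.
If it waits, the postponed job may collide with an urgent job near its
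deadline. This difficulty is already present on one machine when all jobs have
the same length and the same value. In that setting the greedy algorithm is
$2$-competitive, and no deterministic algorithm does better~\cite{GPS00}.

The power of randomization is less well understood. Goldman, Parwatikar, and
Suri~\cite{GPS00} turned the two risks above into a lower bound of $4/3$.
Chrobak, Jawor, Sgall, and Tich\'y~\cite{CJST07} gave the first algorithm with
a ratio below $2$. It is $5/3$-competitive and uses one random bit to choose
between two schedules, which share a lock that prevents them from running
nonurgent jobs at the same time. They also proved that a uniform choice between
two deterministic algorithms cannot beat $8/5$. The gap between $4/3$ and $5/3$
has been open since the 2004 conference version of their paper; see the survey
of Sgall~\cite{Sgall12}. We know of no published improvement at either end.

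We improve both ends. The algorithm makes a new random choice for each waiting
period, and the lower bound lets the arrival of a second nonurgent job depend
on which urgent jobs have appeared.

\subsection{Our results}

All jobs have the same positive integer length $p$. Job $j$ has a nonnegative
integer release time $r_j$ and an integer deadline $d_j\ge r_j+p$, and it is
revealed at time $r_j$. We write $x_j=d_j-p$ for its latest start time and call
the job \emph{tight} if $x_j=r_j$. A job that is started must run to
completion. Let $\ALG$ be the number of jobs that an online algorithm completes
on time, and let $\OPT$ be the offline maximum. The adversary is oblivious. An
algorithm is $\rho$-competitive if $\OPT\le\rho\,\E[\ALG]$ on every input.

\begin{theorem}\label{thm:upper}
There is a randomized online algorithm for scheduling equal-length jobs on one
machine such that, on every finite input,
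\[
 \E[\ALG]\ge\frac9{14}\,\OPT .
\]
The algorithm accepts or rejects each job at its release time, and it completes
every accepted job on time.
\end{theorem}

Since $14/9<8/5$, the algorithm is strictly better than every algorithm that
uses a single fair random bit.

\begin{theorem}\label{thm:lower}
No randomized online algorithm for this problem has competitive ratio below
$23/17$. This holds for $p=10$ and inputs with at most four jobs, even if the
algorithm need not announce acceptance at release time.
\end{theorem}

The two theorems do not determine the optimal ratio, which remains open within
$[23/17,\,14/9]$. Section~\ref{sec:algorithm} states the algorithm,
Section~\ref{sec:analysis} proves Theorem~\ref{thm:upper}, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Appendix~\ref{sec:tight} shows that the analysis of the algorithm is tight.

\subsection{Related work}

\paragraph{One machine.}
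Goldwasser~\cite{Goldwasser03} showed that the deterministic ratio improves
when every job can wait for at least one job length. Goldwasser and
Kerbikov~\cite{GK03} introduced immediate notification, the requirement that
acceptance be decided at release. If a running job may be aborted and
restarted, the optimal deterministic ratio is $3/2$~\cite{CJST07}.

Our closest predecessor is~\cite{CJST07}. We use its distinction between
urgent sets of jobs and sets that can be delayed by $p$. Our bookkeeping
descends from its charging schemes, which charge an optimal job either to the
job that the algorithm is running at that moment or to the algorithm's own copy
of it. The two-job example of~\cite{GPS00} occurs inside our lower bound.

\paragraph{Several machines.}
On two machines the optimal deterministic ratio is $3/2$, by work of Ding and
Zhang~\cite{DZ06} and Goldwasser and Pedigo~\cite{GP08}. We admit jobs by a
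feasibility test, as in~\cite{GK03,GP08}. Ding, Ebenlendr, Sgall, and
Zhang~\cite{DESZ07} obtained a ratio that tends to $e/(e-1)$ as the number of
machines grows. These results do not give a randomized algorithm for one
machine by duplicating the jobs and choosing a random machine, because that
machine may receive two copies of the same job.

\section{Overview of the Proof}\label{sec:overview}

\subsection{The upper bound}

\paragraph{Starting and waiting.}
The algorithm keeps a feasible queue and serves it in deadline order. If the
queue cannot be delayed by $p$, it starts a job. Otherwise it either starts a
job at once or waits for up to $p$ time units. The optimal schedule starts at
most one job in this period, so we can compare the outcomes against a single
optimal start. If the optimum starts a tight job, waiting is the better choice.
If it starts a job that is already in our queue, starting is better.

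\paragraph{Arrivals during a wait.}
A third possibility is harmful to both choices. A new job arrives with just
enough slack to be nonurgent, and the optimum runs it immediately. An algorithm
that has already started is occupied with the wrong job, and one that is
waiting starts the new job too late. We therefore add an \emph{alert} mode,
which waits but reacts to such an arrival. The alert mode increases the chance
of missing a tight job, and the analysis has to pay for this.

\paragraph{The potential.}
We treat each future start time of the optimum as a ticket. A queued job may
hold one ticket, and tickets can be passed to jobs with later deadlines. A
linear account values started jobs, jobs without tickets, and tickets already
paid for. Its expected change can be negative when a new job arrives during a
wait. In those cases, however, the queue is usually left in one of two useful
states. Either a job that is nearly urgent still holds a ticket, or nothing is
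nearly urgent and some job has no ticket. Adding a constant bonus for these
states makes the potential a submartingale.

\subsection{The lower bound}

Think of four consecutive slots, two of which, chosen uniformly, receive tight
jobs. Each tight job arrives slightly after its slot begins, so an algorithm
must commit to a slot before learning whether it is empty. As in the folklore
game of betting that the next card of a shuffled deck is red, a job does as
well in the last slot as under any rule for choosing a slot.

Release one nonurgent job at the beginning and another just after the first
empty slot. Each avoids a collision with probability $1/2$, which gives the
ratio $4/3$. With probability $1/6$, though, the second job arrives after both
tight jobs and is a sure gain for the algorithm. Omitting it in that case
raises the ratio to $(4-\frac16)/(3-\frac16)=23/17$. An algorithm need not
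respect slots, so Section~\ref{sec:lower} argues directly about start times.

\section{Feasible Queues and Urgent Prefixes}\label{sec:queues}

\subsection{Prefixes}

Order the jobs by $x_j$, breaking ties by order of arrival, and denote this
order by $\prec$. The \emph{head} of a nonempty set of jobs is its first
element. We write $Q+j$ and $Q-j$ for insertion and deletion. For a finite set
$Q$ and $j\in Q$, put
\[
 \ell_Q(j)=x_j-p\,\bigl|\{k\in Q:k\prec j\}\bigr|,\qquad
 L(Q)=\min_{j\in Q}\ell_Q(j),\qquad L(\varnothing)=\infty .
\]
Running the jobs of $Q$ consecutively in the order $\prec$ from time $t$ meets
all deadlines exactly when $t\le L(Q)$. For a threshold $\theta$, define the
prefix
\[
 Q[\theta]=\{k\in Q:\ k\preceq j\text{ for some }j\in Q
                     \text{ with }\ell_Q(j)<\theta\}.
\]
It is nonempty exactly when $L(Q)<\theta$. If it consists of a single job $k$,
then $x_k<\theta$.

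\begin{lemma}\label{lem:prefix}
Let $Q\subseteq Q'$ be finite sets of jobs.
\begin{enumerate}[label=(\alph*)]
\item If $\theta\le\theta'$, then $Q[\theta]\subseteq Q'[\theta']$.
\item If $h$ is the head of $Q$, then $L(Q-h)\ge L(Q)+p$ and
      $(Q-h)[\theta+p]=Q[\theta]-h$.
\item If $Q[\theta]$ is empty and $Q'[\theta]$ is not, then $Q'[\theta]$
      contains a job of $Q'\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding jobs can only decrease the values $\ell$, and deleting the head
increases each remaining value by exactly $p$. This gives (a) and (b). For (c),
take $j$ with $\ell_{Q'}(j)<\theta$. If $j$ and all its predecessors in $Q'$
belonged to $Q$, then $\ell_Q(j)<\theta$, a contradiction.
\end{proof}

\subsection{Admission and forced starts}

At each integer time, the jobs released at that time are processed one by one,
and then a job may be started if the machine is free. The machine is
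\emph{busy} at time $t$ if a job was started in $(t-p,t]$. Let $Q$ be the
\emph{queue} of accepted jobs that have not been started. Let $c$ be the
completion time of the running job, or the current time if no job is running.
Our algorithm obeys three rules.
\begin{enumerate}[label=(R\arabic*)]
\item A released job $j$ is accepted if and only if $L(Q+j)\ge c$.
\item Only the head of $Q$ is ever started.
\item If the machine is free at time $t$ and $L(Q)<t+p$, the head is started.
      We call such a start \emph{forced}.
\end{enumerate}

\begin{lemma}\label{lem:busy}
Under (R1)--(R3), the following hold for all later arrivals and all later
choices of the algorithm.
\begin{enumerate}[label=(\alph*)]
\item Every accepted job is completed on time.
\item If $j\in Q[c+p]$ at time $t$, then the machine is busy at every time in
      $[t,x_j]$.
\item If $k$ is rejected, then the machine is busy at every time in
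      $[r_k,x_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $L(Q)\ge c$ is preserved by (R1) on acceptance, by
Lemma~\ref{lem:prefix}(b) on a start, and by (R3) on an idle step. This
proves (a).

Suppose that $\ell_Q(i)<c+p$ for some $i\in Q$. This remains true while $i$ is
in the queue: acceptances do not increase $\ell_Q(i)$, starting another job
adds $p$ to both sides, and (R3) forbids idling. Thus the machine stays busy
until $i$ is completed. When $i$ is started it is the head, so
$x_i=\ell_Q(i)$ is smaller than its completion time. Choosing such an
$i\succeq j$ proves (b).

For (c), take $i\in Q+k$ with $\ell_{Q+k}(i)<c$. Since $L(Q)\ge c$, we have
$i\succeq k$. If $i\ne k$, then $\ell_Q(i)<c+p$ and $x_i\ge x_k$, so (b)
applies. If $i=k$, then $x_k<c+np$, where $n$ is the number of predecessors of
$k$ in $Q$. For $n=0$ the running job covers $[r_k,x_k]$. For $n\ge1$, the last
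predecessor $i'$ has $\ell_Q(i')\le x_k-(n-1)p<c+p$. The machine then stays
busy until $i'$ is completed, which by (R2) is no earlier than $c+np$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

Jobs are admitted by (R1) at all times. Starts are organized in \emph{rounds}.
A round begins at a time $s$ at which the machine is free, after the releases
at $s$ have been processed. If it starts a job at time $b$, the next round
begins at $b+p$. For convenience the first round begins at time $-1$. There are
four kinds of rounds.
\begin{itemize}
\item An \emph{empty} round has $Q=\varnothing$. The machine idles, and the
      next round begins at $s+1$.
\item An \emph{urgent} round has $L(Q)<s+p$. The head is started at $s$.
\item A \emph{marginal} round has $s+p\le L(Q)<s+2p$.
\item An \emph{open} round has $s+2p\le L(Q)<\infty$.
\end{itemize}
In a marginal or open round, let $h$ be the head at time $s$. The algorithm
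uses fresh randomness to draw a mode with the following probabilities.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
Round & Prompt & Alert & Patient\\
\midrule
Open & $20/36$ & $5/36$ & $11/36$\\
Marginal & $0.61$ & $0$ & $0.39$\\
\bottomrule
\end{tabular}
\end{center}
\begin{description}
\item[Prompt.] Start $h$ at time $s$.
\item[Patient.] Start the current head at the first time $t\in(s,s+p)$ at which
      $L(Q)<t+p$.
\item[Alert.] Start the current head at the first time $t\in(s,s+p)$ at which
      $L(Q)<t+p$ or $L(Q-h)<s+3p$.
\end{description}
If a patient or alert round finds no such time, it starts nothing and the next
round begins at $s+p$.

The algorithm obeys (R1)--(R3), so it completes every accepted job. Each
nonempty round starts a job with probability at least $5/9$. By skipping to the
next release, forced start, or end of a round, it can be run on $n$ jobs with
$O(n^2)$ arithmetic operations in expectation.

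\section{A State-Dependent Potential Analysis}\label{sec:analysis}

Fix an input and an optimal schedule with integer start times. The objects
defined in this section are used only in the proof.

\subsection{Tickets and the potential}

A \emph{ticket} is a start time of the optimal schedule. Distinct tickets
differ by at least $p$. A ticket $\tau$ appears when its job is released, and
it \emph{expires} just after the algorithm's start decision at time $\tau$. In
between, it has one of three statuses.
\begin{itemize}
\item It is \emph{held} by a job $j\in Q$ with $\tau\le x_j$. A job holds at
      most one ticket.
\item It is \emph{covered}. This status is allowed only if the machine is
      certain to be busy at time $\tau$.
\item It is \emph{prepaid}.
\end{itemize}
An accepted job initially holds its own ticket. The ticket of a rejected job is
covered, as Lemma~\ref{lem:busy}(c) permits. An accepted job that is absent
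from the optimal schedule holds a \emph{blank}, which never expires. A queued
job is a \emph{holder} if it holds a ticket or a blank, and it is \emph{spare}
otherwise. Define
\begin{equation}\label{eq:account}
 Z=14\cdot\#\{\text{started jobs}\}+5\cdot\#\{\text{spare jobs}\}
   -9\cdot\#\{\text{prepaid or expired tickets}\}.
\end{equation}
Releases do not change $Z$. Table~\ref{tab:changes} lists the events that do.
Its last two rows are optional operations of the analysis. Detaching a ticket
is valid by Lemma~\ref{lem:busy}(b). A blank may be detached at any time; it
disappears, and $Z$ increases by $5$. We always detach a blank before its
holder is started.

\begin{table}[htb]
\centering
\begin{tabular}{@{}lr@{}}
\toprule
Event & Change in $Z$\\
\midrule
A spare job is started & $+9$\\
A holder is started, and its ticket becomes prepaid & $+5$\\
A prepaid ticket expires & $0$\\
A held ticket expires, and its holder becomes spare & $-4$\\
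A covered ticket expires & $-9$\\
\emph{Detach}: the ticket of a holder in $Q[c+p]$ becomes covered & $+5$\\
\emph{Transfer}: a spare job $z$ takes a prepaid ticket $\tau\le x_z$ & $+4$\\
\bottomrule
\end{tabular}
\caption{Changes in the account~\eqref{eq:account}.}
\label{tab:changes}
\end{table}

\begin{definition}[Favorable state]
At a round boundary $s$, put $R=Q[s+2p]$. The state is \emph{favorable} if $R$
contains a holder, or if $R$ is empty and $Q$ contains a spare job. Put
$u=1.46$, and let $\psi=u$ in a favorable state and $\psi=0$ otherwise.
\end{definition}

In particular, an open round begins in a favorable state exactly when there is
a spare job. The \emph{gain} $G$ of a round is its change in $Z$ plus the value
of $\psi$ at its end. After measuring the gain we detach all blanks. This does
not decrease $Z+\psi$, because $5\ge u$. Hence no blanks are present when a
round begins.

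\begin{proposition}\label{prop:round}
For every state at the beginning of a round, the optional operations can be
chosen so that $\E[G]\ge\psi$, where $\psi$ refers to that state and the
expectation is over the mode.
\end{proposition}

\subsection{The gain from one start}

Suppose that a round starts job $j$ at time $b$. The interval $[b,b+p)$
contains at most one ticket $\tau$. Put $\kappa=0$ if there is none or if it is
already prepaid. Put $\kappa=4$ if it is held just before the start, or if its
job is released later and accepted. Otherwise put $\kappa=9$. The \emph{gain
from $b$} is the gain of the round without the changes in $Z$ before time $b$.

\begin{lemma}[One start]\label{lem:start}
The following lower bounds on the gain from $b$ can be attained.
\begin{enumerate}[label=(\alph*)]
\item The gain is at least $5-\kappa$. It is at least $9-\kappa$ if $j$ is
      spare, if $j$ holds $\tau$, or if some job $z\succ j$ is spare at some
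      moment of the run. These bounds do not use the final value of $\psi$.
\item If the start is forced and $Q[b+p]$ contains $n$ holders, the gain is at
      least $5n$.
\item Suppose that a job $i\ne j$ is a holder when the run begins or is
      accepted during it, is not detached in (b), and lies in $R$ at the end of
      the round. Then $u$ can be added to the bounds in (a) evaluated at
      $\kappa=9$, and to the bound in (b).
\item If the start is forced and $Q[b+2p]$ contains a holder, the gain is at
      least $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the start adds at least $5$ and the expiry costs at most $\kappa$. If
$j$ is spare or holds a blank, the start adds at least $9$. If $j$ holds
$\tau$, then $\kappa=4$ and the total is $5+0=9-\kappa$. In the remaining case
the ticket of $j$ is at least $b+p$ and at most $x_j\le x_z$. Transferring it
to $z$ at the end of the round adds $4$.

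For (b), detach the tickets and blanks of all $n$ holders. The head belongs to
$Q[b+p]$, so it is now spare. Its start adds $9$, and the expiry costs at most
$9$.

For (c), if the ticket of $i$ expires during the run, then the expiry costs $4$
where the bounds allowed $9$. Otherwise $i$ is a holder in $R$ at the end, and
the final state is favorable.

For (d), let $i$ be the holder. If $i\in Q[b+p]$, apply (b). Otherwise
$i\ne j$, and $i\in(Q-j)[b+3p]$ by Lemma~\ref{lem:prefix}(b). So $i$ lies in
$R$ at the end, and (b) and (c) apply.
\end{proof}

This proves Proposition~\ref{prop:round} for urgent rounds: there $R$ is
nonempty, and (b) and (d) apply. In an empty round $\psi=0$. The machine is
idle and there are no holders, so an expiring ticket must be prepaid. Hence
$G\ge0$.

\subsection{Comparing the three modes}

From now on, fix a marginal or open round that begins at $s$ with head $h$. Let
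$Q_t$ be the queue after the releases at time $t$, assuming that the round has
not yet started a job. A job released after $s$ is \emph{new}. Define
\begin{align*}
 f&=\text{the first $t\in(s,s+p)$ with $L(Q_t)<t+p$,
          or $s+p$ if there is none},\\
 a&=\text{the first $t\in(s,f)$ with $L(Q_t-h)<s+3p$,
          or $\infty$ if there is none}.
\end{align*}
Both times are determined by the state and the input. The patient mode makes a
forced start at $f$ if $f<s+p$. The alert mode starts a job at $a$ if
$a<\infty$, and otherwise behaves as the patient mode does. We use $a$ only in
open rounds. Write $G_{\rm pr}$, $G_{\rm al}$, and $G_{\rm pa}$ for the gains
in the prompt, alert, and patient modes.

\begin{lemma}\label{lem:modes}
\begin{enumerate}[label=(\alph*)]
\item Every job released in $(s,f)$ is accepted in every mode.
\item If the round is marginal, $t\le f$, and $Q_t$ contains a job that
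      precedes $h$, then $h\in Q_t[t+p]$. In particular, $t=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s<t<f$. The patient mode is idle at $t$, so it rejects nothing at $t$, by
Lemma~\ref{lem:busy}(c). In any mode, each set tested by (R1) at time $t$ is a
subset of $Q_t$, and $c\le t+p\le L(Q_t)$. This proves (a). For (b), let
$k\prec h$ belong to $Q_t$. Then $k$ is the head of $Q_s+k$, and
Lemma~\ref{lem:prefix} gives
$h\in Q_s[s+2p]\subseteq(Q_s+k)[s+p]\subseteq Q_t[t+p]$.
\end{proof}

Let $\tau$ be the ticket in $[s,s+p)$, if there is one. If $\tau<f$, the
patient mode is idle at $\tau$, so the ticket cannot be covered.

Suppose first that there is no ticket, or that $\tau<f$ is prepaid at time $s$.
Lemma~\ref{lem:start} gives $G_{\rm pr}\ge5$, $G_{\rm al}\ge-4$, and
$G_{\rm pa}\ge0$. Thus $\E[G]\ge80/36>u$ in an open round, and
$\E[G]\ge0.61\cdot5>u$ in a marginal round. Two cases remain.

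\subsection{A held ticket before the forced start}

Suppose that $\tau<f$ and that $\tau$ is held by job $k$ when it expires in the
patient mode. By Lemma~\ref{lem:modes}(a), every start at or before $\tau$ has
$\kappa=4$. In a mode that is still waiting at $\tau$, the expiry costs $4$ and
makes $k$ spare, so a later start has nonnegative gain by
Lemma~\ref{lem:start}(a). Hence
\begin{equation}\label{eq:held}
 G_{\rm pr}\ge1,\qquad G_{\rm al}\ge-4,\qquad G_{\rm pa}\ge-4 .
\end{equation}
The same lemma gives $G_{\rm pr}\ge5$ if $k\succeq h$ or if $Q_s$ contains a
spare job.

\paragraph{Marginal rounds.}
Lemma~\ref{lem:modes}(b) gives $k\succeq h$. Therefore
\[
 \E[G]\ge0.61\cdot5-0.39\cdot4=1.49\ge u .
\]

\paragraph{Open rounds with a spare job.}
Let $z\in Q_s$ be spare. If $a\le\tau$, then $G_{\rm al}\ge5$ as well, and
$\E[G]\ge(25\cdot5-11\cdot4)/36>u$.

If $a>\tau$, then $L(Q_\tau-h)\ge s+3p$; for $\tau=s$ this follows from
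Lemma~\ref{lem:prefix}(b). We claim that the prompt mode ends in a favorable
state. If its final prefix $R$ is nonempty, Lemma~\ref{lem:prefix}(c) shows
that $R$ contains a job released after $\tau$, and that job is still a holder.
If $R$ is empty, we need a spare job. When $h\in\{z,k\}$, no transfer is made
and the other of these two jobs ends the round spare. Otherwise both become
spare, and the transfer uses at most one of them. This proves the claim, so
\[
 \E[G]\ge\frac{20(5+u)-16\cdot4}{36}=1+\frac{5u}9\ge u .
\]

\paragraph{Open rounds without a spare job.}
Here $\psi=0$. If $k\succeq h$, then $\E[G]\ge(20\cdot5-16\cdot4)/36>0$. Assume
that $k\prec h$. If $a\le\tau$ and the head of $Q_a$ precedes or equals $k$,
then $G_{\rm al}\ge5$ by Lemma~\ref{lem:start}(a), and
\[
 \E[G]\ge\frac{20\cdot1+5\cdot5-11\cdot4}{36}>0 .
\]
In the other two situations we show that $u$ can be added to the prompt and
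patient bounds in~\eqref{eq:held}. We make no transfer in these modes, so $k$
is the only spare job from time $\tau$ until the round ends or a start is
forced.

\begin{enumerate}[label=(\roman*)]
\item Suppose that $a\le\tau$ and $k$ precedes every job of $Q_a$. Choose
$i\in(Q_a-h)[s+3p]$. This job is a holder. It lies in the final prefix $R$ in
the prompt mode, and also in the patient mode if $f=s+p$. If $f<s+p$, then
Lemma~\ref{lem:prefix} gives
\[
 i\in Q_a[s+3p]\subseteq(Q_a+k)[s+2p]\subseteq Q_f[f+2p],
\]
and the forced start gains at least $u$ by Lemma~\ref{lem:start}(d).

\item Suppose that $a>\tau$. Then $x_k\ge L(Q_\tau-h)\ge s+3p$, so no prefix
with threshold at most $s+3p$ equals $\{k\}$. Each such prefix is therefore
empty or contains a holder. A round that ends at $s+p$ thus ends in a favorable
state, and a forced start at $f<s+p$ gains at least $5$ by
Lemma~\ref{lem:start}(b).
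\end{enumerate}
In both situations,
\[
 \E[G]\ge\frac{20(1+u)-5\cdot4+11(u-4)}{36}=\frac{31u-44}{36}>0 .
\]

\subsection{A ticket at or after the forced start}

Suppose that $f\le\tau<s+p$. Put $U=Q_f[f+p]$, which is nonempty. No ticket
expires in $[s,f)$, so the spare jobs of $Q_f$ are those of $Q_s$. By
Lemma~\ref{lem:start}, $G_{\rm pa}$ is at least five times the number of
holders in $U$. The other two gains are at least $-4$, and they are nonnegative
if $Q_s$ contains a spare job.

\paragraph{Marginal rounds.}
If $h$ is spare, both gains are nonnegative. If moreover $\psi=u$, then
$Q_s[s+2p]$ contains a holder $i\ne h$. This job lies in $(Q_s-h)[s+3p]$ and in
$Q_f[f+2p]$, so both gains are at least $u$, by Lemma~\ref{lem:start}(c)
and~(d).

Now let $h$ be a holder. We have $h\in U$, either because $h$ is still the head
at time $f$ or by Lemma~\ref{lem:modes}(b). If $Q_s$ contains a spare job, then
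$\E[G]\ge0.39\cdot5>u$. Otherwise every job of $U$ is a holder. If $|U|\ge2$,
then
\[
 \E[G]\ge-0.61\cdot4+0.39\cdot10=u .
\]
If $U=\{h\}$, then $x_h<f+p\le\tau+p$. The job $h$ does not hold a blank, and
the only ticket in $[s,\tau+p)$ is $\tau$. So $h$ holds $\tau$, and both gains
are at least $5$.

\paragraph{Open rounds.}
Since $L(Q_s)\ge s+2p>f+p$, Lemma~\ref{lem:prefix}(c) shows that $U$ contains a
new job. Hence $G_{\rm pa}\ge5$. If $Q_s$ contains a spare job, then
$\E[G]\ge55/36>u$.

Assume that there is no spare job, so that $\psi=0$ and every job of $Q_f$ is a
holder. If $a=\infty$, then
\[
 \E[G]\ge\frac{-20\cdot4+16\cdot5}{36}=0 .
\]
Otherwise choose $i\in(Q_a-h)[s+3p]$. In the prompt mode $i$ is queued, by
Lemma~\ref{lem:modes}(a), and it lies in the final prefix $R$. Thus
$G_{\rm pr}\ge u-4$ by Lemma~\ref{lem:start}(c).

If $|U|\ge2$, then $G_{\rm pa}\ge10\ge5+u$. If $U=\{j\}$ with $j\notin Q_a$,
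then $i\in(Q_f-j)[f+3p]$, and Lemma~\ref{lem:start}(c) again gives
$G_{\rm pa}\ge5+u$. In both cases,
\[
 \E[G]\ge\frac{20(u-4)-5\cdot4+11(5+u)}{36}=\frac{31u-45}{36}>0 ,
\]
because $31u=45.26$.

Finally, suppose that $U=\{j\}$ with $j\in Q_a$. Then $j$ is new and
$x_j<f+p<s+2p$. The prompt mode accepts $j$. If the ticket of $j$ expires
during that run, then $\kappa=4$. Otherwise $j$ is a holder in $Q[c+p]$ when
the round ends at $c=s+p$, and we detach its ticket or blank. Either way
$G_{\rm pr}\ge1$, and
\[
 \E[G]\ge\frac{20\cdot1-5\cdot4+11\cdot5}{36}>0 .
\]
This completes the proof of Proposition~\ref{prop:round}.

\subsection{Completion of the competitive analysis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:round}, the values of $Z+\psi$ at the beginnings of
successive rounds form a submartingale. Its initial value is zero. Every round
lasts at least one time unit, so after a number of rounds that depends only on
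the input, all deadlines have passed. The queue is then empty and all tickets
have expired, so $Z+\psi=14\ALG-9\OPT$. Taking expectations gives
$14\,\E[\ALG]\ge9\OPT$. The statement about acceptance follows from (R1) and
Lemma~\ref{lem:busy}(a).
\end{proof}

\section{A Lower Bound from Six Inputs}\label{sec:lower}

Let $p=10$. Every input in Table~\ref{tab:inputs} contains a job $A$ with
$(r_A,x_A)=(0,25)$ and two tight jobs. The first five also contain a job $B$.
The last column gives a schedule of all jobs, so the six optimal values sum to
$23$.

\begin{table}[htb]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
Input & Releases of tight jobs & $(r_B,x_B)$ & Optimal starts of $A$, $B$\\
\midrule
$I_1$ & $20,\ 30$ & $(10,32)$ & $0,\ 10$\\
$I_2$ & $11,\ 31$ & $(10,32)$ & $0,\ 21$\\
$I_3$ & $11,\ 22$ & $(10,32)$ & $0,\ 32$\\
\midrule
$I_4$ & $3,\ 33$ & $(23,34)$ & $13,\ 23$\\
$I_5$ & $3,\ 24$ & $(23,34)$ & $13,\ 34$\\
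$I_6$ & $3,\ 15$ & absent & $25$\\
\bottomrule
\end{tabular}
\caption{The inputs for Theorem~\ref{thm:lower}.}
\label{tab:inputs}
\end{table}

All six inputs agree before time $3$. The inputs $I_1,I_2,I_3$ agree before
time $11$, and $I_2,I_3$ agree before time $22$. The inputs $I_4,I_5,I_6$ agree
before time $15$, and $I_4,I_5$ agree before time $24$. A deterministic
algorithm acts identically on two inputs for as long as they agree.

\begin{lemma}\label{lem:six}
Every deterministic online algorithm fails to complete at least six jobs in
total on the inputs $I_1,\dots,I_6$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the number of jobs lost on $I_i$. We first record that
\begin{equation}\label{eq:pair}
 \text{on at least one of $I_4,I_5$, the algorithm loses $B$ or the second
 tight job.}
\end{equation}
Indeed, completing both requires starting $B$ at $23$ on $I_4$ and at $34$ on
$I_5$, and these inputs agree before time $24$.

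\medskip\noindent\emph{Case 1: $A$ is started before time $3$.}
The first tight job is lost on each of $I_4,I_5,I_6$. Together
with~\eqref{eq:pair}, this gives $\lambda_4+\lambda_5+\lambda_6\ge4$.

To lose nothing on $I_1$, $I_2$, or $I_3$, the algorithm must start $B$ at
$10$, $21$, or $32$, respectively. A start at $10$ on $I_1$ is also made on
$I_2$ and $I_3$, and a start at $21$ on $I_2$ is also made on $I_3$. So at most
one of these three inputs has no loss, and
$\lambda_1+\lambda_2+\lambda_3\ge2$.

\medskip\noindent\emph{Case 2: nothing is started before time $3$.}
To lose nothing on $I_4$ or $I_5$, the algorithm must start $A$ in $[13,14]$.
It then does so on $I_6$ as well, and loses the tight job at $15$. Together
with~\eqref{eq:pair}, this shows that at most one of $I_4,I_5,I_6$ has no loss.
Hence $\lambda_4+\lambda_5+\lambda_6\ge2$.

On $I_1,I_2,I_3$ every start lies in $[3,32]$, so at most three jobs are
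completed and $\lambda_1,\lambda_2,\lambda_3\ge1$. Suppose that all three
equal $1$. If the first start on $I_1$ were at time $11$ or later, its three
starts would lie in $[11,12]$, $[21,22]$, and $[31,32]$. None of these could be
a tight job of $I_1$, and there are only two other jobs. So $A$ or $B$ is
started in $[3,11)$ on $I_1$, and hence also on $I_2$ and $I_3$. This run ends
at time $13$ or later and blocks the tight job at $11$.

On both $I_2$ and $I_3$, the algorithm must therefore complete the second tight
job and the remaining job of $\{A,B\}$. On $I_2$, the latter must start in
$[13,21]$. The same start is made on $I_3$, where it blocks the tight job at
$22$. This contradiction gives $\lambda_1+\lambda_2+\lambda_3\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Yao's averaging argument~\cite{Yao77}. For each value of its random
bits, an algorithm completes at most $17$ jobs in total on the six inputs, by
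Lemma~\ref{lem:six}. Thus $\sum_i\E[\ALG(I_i)]\le17$, while
$\sum_i\OPT(I_i)=23$. Some input therefore has
$\E[\ALG]\le\frac{17}{23}\OPT$.
\end{proof}

\appendix

\section{Tightness of the Analysis}\label{sec:tight}

The following statement is about the algorithm of Section~\ref{sec:algorithm}
only. It does not rule out better algorithms.

\begin{proposition}
The competitive ratio of the algorithm is exactly $14/9$.
\end{proposition}

\begin{proof}
Let $M\ge1$ and $p=9M+1$. Release $5M$ jobs at time $0$, each with latest start
time $20Mp$, and call them background jobs. Release tight jobs at the times
$T_i=1+(i-1)(p+1)$ for $1\le i\le9M$. An offline schedule finishes the tight
jobs by time $10Mp$ and then runs all background jobs, so $\OPT=14M$.

We claim that, for $i\le9M$ and as long as background jobs remain, the $i$th
nonempty round is open and begins at a time $s_i\in[T_i-i,\,T_i-1]$. This holds
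for $s_1=0$. The round is open because $L(Q)\ge15Mp\ge s_i+2p$. Since $i<p$, we
have $T_i\in(s_i,s_i+p)$. The prompt mode therefore runs a background job,
loses the tight job, and has $s_{i+1}=s_i+p$. The other two modes run the tight
job and have $s_{i+1}=T_{i+1}-1$. In both cases the claim holds for $i+1$.

The number of lost tight jobs is thus at least $\min\{5M,X\}$, where $X$ is
binomial with $9M$ trials and success probability $5/9$. This variable has mean
$5M$ and variance $O(M)$. Hence $\E[\ALG]\le9M+O(\sqrt M)$. Letting
$M\to\infty$ and applying Theorem~\ref{thm:upper} proves the proposition.
\end{proof}

\end{document}
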